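\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{Percolation through Voids around Thin and Partially Aligned Faceted Inclusions in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a scaling law for the density at which voids cease to percolate around randomly placed tablets, unit spheres truncated a distance $\epsilon$ above and below the equator, whose axes are biased by a field of strength $\gamma$. In every dimension $d\ge3$ the threshold is, up to absolute constant factors, the smaller of $d/v_{\rm B}$ and $d^2\sqrt{d+\gamma}/\kappa_{d-1}$, where $v_{\rm B}$ is the tablet volume and $\kappa_{d-1}$ the area of its equatorial disk. The linear growth with $d$ of the critical reduced density, recently established for spheres, thus extends to hemispheres and to tablets as thin as $d^{-3/2}$. Thinner tablets belong to a distinct regime, with a threshold of order $d^{5/2}/\kappa_{d-1}$ for randomly oriented plates. In three dimensions the threshold is of order $1/[\epsilon+(1+\gamma)^{-1/2}]$, so that alignment raises it without bound in the case of plates.
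\end{abstract}

\maketitle

A medium built from overlapping impermeable grains admits bulk flow only as long as the spaces between the grains form an unbounded network. This network is lost at a critical grain concentration $\rho_c$, which depends on the shape of the grains and on their orientational order. For round grains it is natural to measure concentration by the reduced density $\rho v_{\rm B}$, with $v_{\rm B}$ the grain volume. For flat grains this measure fails, since plates which occupy no volume are still able to seal off the voids.

What is known about $\rho_c$ for faceted grains comes from computation. Voronoi methods for spheres~\cite{Elam,Rintoul} have been supplemented by mesh calculations for plates~\cite{Yi} and by the tracer simulations of Priour and McGuigan~\cite{PM}, who treated hemispheres and tablets in three dimensions and introduced a field to align the tablets. Later work covers further shapes and reaches accuracies of one part in $10^3$~\cite{PM2,Priour}, one geometry at a time. On the rigorous side, Charbonneau and Michelen~\cite{CM} have recently shown that for spheres $\rho_cv_{\rm B}$ lies between $d/2$ and $5d$ in large dimension $d$, settling a question left open by numerical work~\cite{CCHY}. In this work we find the order of $\rho_c$ for the whole family of tablets of Ref.~\cite{PM}, from spheres to plates, at every field strength and in every dimension $d\ge3$. To our knowledge this is the first such result for faceted inclusions. Our constants are not optimized, and they do not compete with those of Ref.~\cite{CM} for spheres or with Monte Carlo values for a given shape.

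Grain centers $r$ form a Poisson process of density $\rho$ in $\mathbb R^d$. Each grain has an independent unit axis $n$, drawn with Boltzmann weight $e^{\gamma n\cdot\hat E}$, where $0\le\gamma<\infty$ and the field direction $\hat E$ is called vertical. The grain is the set of points $p$ with $|p-r|\le1$ and $|n\cdot(p-r)|\le\epsilon$, where $0\le\epsilon\le1$. The void percolates if the complement of the grains has an unbounded component with positive probability, and $\rho_c$ is the supremum of the densities for which it does. We write $\kappa_d$ for the volume of the unit ball, $c$ and $C$ for positive absolute constants which may change from line to line, and $X\asymp Y$ for $cY\le X\le CY$. Our result is that, for all $d\ge3$, $\epsilon$, and $\gamma$,
\begin{equation}
\rho_c\asymp\min\left\{\frac{d}{v_{\rm B}},\ \frac{d^2\sqrt{d+\gamma}}{\kappa_{d-1}}\right\}.
\label{main}
\end{equation}

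To put this in a form suited to the proof, let
\[
\Lambda=\rho\kappa_{d-1},\quad \tau=\min(\epsilon,d^{-1/2}),\quad \bar s=\sqrt{d/(d+\gamma)}.
\]
A tablet lies within a unit ball and within a cylinder of unit radius and height $2\epsilon$, and it contains a cylinder of radius $(1-1/d)^{1/2}$ and height $2\tau$. As $\kappa_d\asymp\kappa_{d-1}/\sqrt d$, we have $v_{\rm B}\asymp\kappa_{d-1}\tau$. Hence Eq.~(\ref{main}) says that
\begin{equation}
\psi=\frac{\Lambda}{d}\left(\tau+\bar s\,d^{-3/2}\right)
\end{equation}
governs the transition, with percolation for $\psi\le c$ and none for $\psi\ge C$. We first collect the properties of the orientations that we need, then prove the upper and lower bounds, and finally discuss plates, hemispheres, and alignment.

Let $\theta\in[0,\pi/2]$ be the tilt of a grain axis from the vertical, and let $s=\sin\theta$. With angular brackets denoting averages, there is an absolute $c_0>0$ such that
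\begin{equation}
\langle s\rangle\le\sqrt2\,\bar s,\qquad P(s<c_0\bar s)\le2^{-d}.
\label{tilt}
\end{equation}
Indeed, integration by parts gives $\gamma\langle s^2\rangle=(d-1)\langle n\cdot\hat E\rangle$, so that $\langle s^2\rangle\le\min(1,d/\gamma)\le2\bar s^2$. The density of $\theta$ is proportional to $\sin^{d-2}\theta\,\cosh(\gamma\cos\theta)$, and for $\theta\le\bar s$ the second factor is at least $e^{-d/2}\cosh\gamma$. Using $\theta/2\le\sin\theta\le\theta$ we obtain $P(s<c_0\bar s)\le e^{d/2}(4c_0)^{d-1}$, and $c_0=1/30$ suffices.

For the norm $Q(v)=\langle(n\cdot v)^2\rangle^{1/2}$ and all $h>0$ we also have
\begin{equation}
Q(v)\ge\frac{c\,\bar s\,|v|}{\sqrt d},\qquad P(|n\cdot v|\le h)\le\frac{Ch}{Q(v)}.
\label{ball}
\end{equation}
The matrix $\langle nn^{T}\rangle$ is diagonal by axial symmetry. Its horizontal entries are $\langle s^2\rangle/(d-1)\ge c\bar s^2/d$ by Eq.~(\ref{tilt}), and its vertical entry is at least $1/d$, since the weight $\cosh(\gamma\cos\theta)$ increases with $\cos\theta$. This proves the first inequality. For the second, take $|v|=1$ and $\alpha=v\cdot\hat E$. The density of $X=n\cdot v$ is proportional to
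\[
(1-X^2)^{(d-3)/2}e^{\gamma\alpha X}\prod_{l\ge1}\left[1+\frac{\gamma^2(1-\alpha^2)(1-X^2)}{j_l^2}\right].
\]
The product is the usual one for the normalized Bessel function of order $(d-3)/2$ which results from averaging over the remaining components of $n$, the $j_l$ being the positive zeros of $J_{(d-3)/2}$. Every factor is log-concave on $(-1,1)$, and any log-concave variable obeys $P(|X|\le h)\le Ch/\langle X^2\rangle^{1/2}$~\cite{CW}.

For the upper bound on $\rho_c$ we use a screening criterion. Let $\mu$ be the intensity measure of the pairs $(r,n)$, let $\|\cdot\|$ be a norm, and let $A\ge1$ be a constant. Suppose that each point $x$ is assigned a set $F_x$ of possible grains, with $\mu(F_x)=M$ and
\begin{equation}
\mu(F_x\cap F_{x'})\le AM/\|x-x'\|.
\label{overlap}
\end{equation}
Suppose also that $F_x$ has a family of subsets, called screens, each of measure at least $M/A$, with the following property. If an unbounded void component has a point $p$ with $\|p-x\|\le1$, then some screen contains no grain of the sample. Our screens will consist either of the grains in $F_x$ which contain a given point, or of those whose midplanes strictly separate two given points. We claim that the void does not percolate if $M\ge C_Ad$, where constants with subscript $A$ depend on $A$ alone.

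Membership in a screen is decided by the signs of $n\cdot(p-r)$, $n\cdot(p-r)\pm\epsilon$, and $|p-r|^2-1$ at one or two points $p$. These functions are affine in $(p,|p|^2)\in\mathbb R^{d+1}$. Counting faces of a hyperplane arrangement, the screens therefore split any $N\ge d$ grains in at most $(CN/d)^{2d+2}$ ways. If a family of sets splits any $2N$ points in at most $\Pi$ ways, then $N\ge2/\beta$ independent samples miss some member of probability at least $\beta$ with probability at most $2\Pi\,2^{-\beta N/2}$~\cite{BEHW}. Now let $F'\subset F_x$ omit a measure of at most $M/(2A)$. Except with probability $e^{-M/16}$, it holds at least $N=\lfloor M/4\rfloor$ grains. Taking $\beta=1/(2A)$, we find for $M\ge C_Ad$ that
\begin{equation}
P(\text{some screen has no grain in }F')\le e^{-c_AM}.
\label{net}
\end{equation}

To apply Eq.~(\ref{net}) at many points at once, we use the tree embedding of R\'ath~\cite{Rath} and discard shared grains, as is done for spheres in Ref.~\cite{CM}. Distances in this paragraph refer to $\|\cdot\|$. Let $B=\max(8,A^2)$, and for each $j\ge0$ fix a maximal $8^j$-separated set of points containing the origin, the level $j$ nodes. Suppose a level $j$ node $x$ is within $8^j$ of an unbounded void component. That component has a point within $8^j$ of $x$ and another at distance $B8^j$ from $x$. We choose level $j-1$ nodes within $8^{j-1}$ of these two points as the children of $x$, and continue down to level $0$. By comparison of volumes there are at most $(16B+17)^d$ possibilities for each child, and hence at most $e^{C_Ad2^J}$ trees rooted at the origin at level $J$. Two leaves whose lines of descent part at level $j$ are separated by at least
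\[
\left[B-\tfrac54-\tfrac27(B+1)\right]8^j\ge B8^j/2.
\]
By Eq.~(\ref{overlap}), the part of $F_x$ which a leaf $x$ shares with other leaves has measure at most
\[
AM\sum_{j\ge1}\frac{2^{j-1}}{B8^j/2}\le\frac{M}{2A}.
\]
The unshared parts are disjoint, so the events in Eq.~(\ref{net}) are independent for the $2^J$ leaves. An unbounded component thus comes within $8^J$ of the origin with probability at most $\exp[(C_Ad-c_AM)2^J]$. For $M/d$ large enough this vanishes as $J\to\infty$, which proves the claim.

We apply the criterion twice. For a point $x$ and a grain, let $z=n\cdot(x-r)$, and let $q$ be the distance of $x$ from the grain axis. The first application uses only the equatorial disks. By Eq.~(\ref{ball}) we may choose $h=c\bar sd^{-3/2}$ so that $Q(v)\le h$ implies $|v|\le1/d$, and $c_1\le1/2$ so that $|n\cdot v|\ge2c_1Q(v)$ with probability at least $1/2$. Let $\|v\|=2Q(v)/(c_1h)$, and let $F_x$ be the grains with $|z|\le h$ and $q\le1-1/d$. Then $M\asymp\Lambda\bar sd^{-3/2}$. A grain in $F_x\cap F_{x'}$ has $|n\cdot(x-x')|\le2h$, so Eq.~(\ref{overlap}) follows from Eq.~(\ref{ball}).

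Here a screen consists of the grains in $F_x$ whose midplanes strictly separate points $p$ and $p'$ with $\|p-x\|\le1$ and $Q(p'-x)=h$. Within the ellipsoid $Q(\,\cdot\,-x)\le h$, each such midplane lies entirely in its grain. A void path from $p$, stopped at its first exit $p'$ from the ellipsoid, therefore exhibits an empty screen. As for the measure of a screen, Chebyshev's inequality shows that with probability at least $1/4$ we have both $|n\cdot(p-x)|\le c_1h$ and $|n\cdot(p'-x)|\ge2c_1h$. In that case the separating values of $z$ fill a length of at least $c_1h$ in $[-h,h]$. Every screen thus has measure at least $c_1M/8$, and percolation is excluded for $\Lambda\bar sd^{-3/2}\ge Cd$.

The second application, for $\tau>0$, uses the thickness. Let $F_x$ be the grains with $|z|\le\tau/2$ and $1-2/d\le q\le1-1/d$, so that $M\asymp\Lambda\tau$, and let
\[
\|v\|^2=100\left[Q(v)^2/\tau^2+d|v|^2\right].
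\]
A screen is the set of grains in $F_x$ containing a point $x+v$ with $\|v\|\le1$, and it is empty if that point is void. Given $n$ and $q$, the direction $\omega$ from the axis to $x$ is uniform on the unit sphere of $n^\perp$. With $v_\perp$ the part of $v$ normal to $n$, the squared axial distance of $x+v$ is
\begin{equation}
q^2+2q\,\omega\cdot v+|v_\perp|^2 .
\label{axial}
\end{equation}
By Chebyshev's inequality, the bounds $|n\cdot v|\le\tau/2$ and $2q|\omega\cdot v|\le1/(2d)$ fail with probabilities at most $0.04$ and $0.24$. When both hold, expression~(\ref{axial}) is at most $1-1/d$ and the grain contains $x+v$. Each screen therefore has measure at least $M/2$.

To check Eq.~(\ref{overlap}), let $v=x'-x$. A shared grain has $|n\cdot v|\le\tau$, so the shared fraction is at most $C\tau/Q(v)$. It remains to bound this fraction by $C/(\sqrt d\,|v|)$ as well. This is trivial for $|v|\le2/\sqrt d$, and also for $d=3$, since nothing is shared when $|v|>2$. In the remaining cases a shared grain has $|v_\perp|\ge|v|/2$, and expression~(\ref{axial}) must lie in a fixed interval of length at most $2/d$. This confines one coordinate of $\omega$, whose density is at most $C\sqrt d$, to an interval of length $C/(d|v|)$, as required. Percolation is thus excluded for $\Lambda\tau\ge Cd$. The two applications together exclude it for $\psi\ge C$.

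For the lower bound, any bounded range of $d$ is handled by a planar section. A grain meets a given horizontal two-dimensional plane only if its center is within $\epsilon+s$ of the plane vertically and within $1$ in each of the other $d-3$ normal directions. Its section lies in the unit disk around the projected center. These disks have Poisson centers of density at most $2^{d-2}\rho(\epsilon+\langle s\rangle)$, which by Eq.~(\ref{tilt}) is at most a $d$-dependent multiple of $\psi$. The complement of Poisson unit disks percolates at low density~\cite{MR}. It therefore suffices to find absolute constants $\eta_0$ and $d_0$ such that the void percolates when $\psi\le\eta_0^6$ and $d\ge d_0$. Below, $\eta_0$ is taken small and then $d_0$ large, and $c$ and $C$ depend on neither.

We work in a horizontal hyperplane $H$, of dimension $D=d-1$. The plan is to shrink the grains until straight segments avoid them, and then to restore them in stages while bending the segments out of the way. Set
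\[
\eta_{k+1}=\eta_k^4,\qquad a_k^{d-1}=(\eta_k/\eta_0)^6,
\]
and let $K$ be the first index with $\eta_K\le d^{-1/2}$. Then $K=O(\ln\ln d)$ and $\eta_K>d^{-2}$, so $a_K\ge1/2$ for large $d$. The level $k$ core of a grain is its intersection with the ball $|p-r|\le a_k$. Let $V_k$ be the part of $H$ outside all level $k$ cores, so that $V_0$ lies in the void.

At level $k$, the clearances of $p\in H$ from the two faces and from the rim of a grain are
\[
g^\pm(p)=\frac{\pm n\cdot(p-r)-\epsilon}{s},\qquad g^0(p)=|p-r|-a_k .
\]
Each is $1$-Lipschitz on $H$, and their maximum $g(p)$ is positive exactly outside the core. The condition $g(x)\le h$ places $r$ in a ball of radius $a_k+h$ and a slab of width $2(\epsilon+sh)$. Bounding this volume by that of the ball or of the enclosing cylinder, the mean number of grains with $g(x)\le h$ obeys
\begin{equation}
\mathcal N(h)\le C\Lambda a_k^{d-1}(\tau+\bar sh)e^{2dh}\qquad(h\ge0).
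\label{count}
\end{equation}
At level $K$ this gives $\mathcal N(1/d)\le C\eta_K^6d^{3/2}\le Cd^{-3/2}$. By considering points spaced $1/d$ apart, we see that a segment of length $10$ in $H$ lies in $V_K$ with probability at least $1-Cd^{-1/2}$.

Now fix $k<K$, write $\eta=\eta_k>d^{-1/2}$, and introduce the length
\[
\sigma=\min\left\{1/d,\ (d^{-3/2}+\tau/\bar s)/\eta\right\}.
\]
From this definition and Eq.~(\ref{count}),
\begin{equation}
d^{-3/2}/\eta\le\sigma\le1/d,\qquad\mathcal N(h)\le C\eta^5d\,e^{3h/\sigma}.
\label{sigma}
\end{equation}
Given $x\in H$, we call a grain near if $g<8\sigma$ and far if $8\sigma\le g<2$, where $g=g(x)$. Let $m$ be the number of near grains, and let
\[
W=\sum_{g<2}\exp\left[-\max(g,0)^2/(32\sigma^2)\right],
\]
so that $m\le e^2W$. For each grain let $w$ be the unit vector along the horizontal part of $n$, and let $u=(x-r)/|x-r|$. A near grain is regular if $s\ge c_0\bar s$ and the component of $x-r$ orthogonal to both $\hat E$ and $w$ has length at least $1/2$. With $f$ the direction of that component, the horizontal part of $u$ is then a combination of $w$ and $f$, and $u\cdot f\ge1/3$.

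The far grains define a symmetric convex set $S$, consisting of the $y\in H$ with $|w\cdot y|\le g/(4\sigma)$ and $|u\cdot y|\le g/(4\sigma)$ for every far grain. Let $S_0$ be the subset of $S$ where also $|y|\le2\sqrt d$, and $|w\cdot y|,|u\cdot y|\le1$ for every near grain. Let $\Gamma$ be the standard Gaussian measure on $H$. The Gaussian measure of an intersection of symmetric slabs is at least the product of their measures~\cite{Sidak}, and $\Gamma(|y|>2\sqrt d)\le e^{-cd}$. Hence
\begin{equation}
W\le\eta d\quad\Longrightarrow\quad\Gamma(S)\ge\Gamma(S_0)\ge e^{-C\eta d}.
\label{sidak}
\end{equation}
This use of Gaussian measure is borrowed from discrepancy theory~\cite{Giannopoulos,Rothvoss}.

We say that $x$ is good if three conditions hold:

(i) $W\le\eta d$.

(ii) All near grains are regular.

(iii) For each $b\in\mathbb R^{2m}$ with $|b|\le\sqrt D/4$, there is a $y\in S$ with $|y|\le6|b|$ whose products $w\cdot y$ and $f\cdot y$, taken over the near grains, are the components of $b$.

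\noindent Goodness depends only on grains centered within distance $3$ of $x$. We claim that for any fixed $x$,
\begin{equation}
P(x\text{ is not good})\le e^{-\eta d}.
\label{good}
\end{equation}

For (i), Eq.~(\ref{sigma}) gives $\langle W\rangle\le C\eta^5d$. The terms of $W$ are at most $1$, so the Poisson exponential formula yields $\langle e^{2W}\rangle\le e^{(e^2-1)\langle W\rangle}$, and $P(W>\eta d)\le e^{-3\eta d/2}$. For (ii), note that $\Lambda\tau\le d$ and $\Lambda\bar s\le d^{5/2}$. The mean number of near grains with $s<c_0\bar s$ is at most $Cd^22^{-d}$, by Eq.~(\ref{tilt}) and the volume bound behind Eq.~(\ref{count}). For any other irregular grain, $x-r$ lies in the product of a $(d-2)$-dimensional ball of radius $1/2$ with a rectangle of area $6(\epsilon+8s\sigma)$ in the plane of $\hat E$ and $w$. Since $\kappa_{d-2}\le C\sqrt d\,\kappa_{d-1}$ and $\epsilon\le\tau\sqrt d$, the mean number of these is also at most $Cd^22^{-d}$.

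For (iii), assume (i) and (ii). We condition on the far grains, and on each near grain up to rotations about the vertical line through $x$. This fixes $S$ and $m\le8\eta d$, and it leaves the pairs $(w,f)$ independent and uniform among orthonormal pairs in $H$. They may thus be obtained by orthonormalizing successive pairs of columns of a $D\times2m$ standard Gaussian matrix. Except with probability $e^{-cd}$, the singular values of this matrix, and hence those of each pair of its columns, lie between $3\sqrt D/4$ and $5\sqrt D/4$~\cite{DS}. The matrix of the vectors $w$ and $f$ then has least singular value at least $3/5$. Consequently its column space $U$ contains a vector $v$ having the prescribed products, with $|v|\le2|b|\le\sqrt D/2$.

We must lift $v$ to $S$, which we do by a net argument of the kind introduced by Milman~\cite{Milman}. A standard Gaussian vector $G$ in $H$ obeys $\langle e^{{\rm dist}(G,S)^2/4}\rangle\le1/\Gamma(S)$~\cite{Maurey}. By Eq.~(\ref{sidak}), both ${\rm dist}(G,S)$ and $\bigl||G|-\sqrt D\bigr|$ are at most $\sqrt D/8$ except with probability $e^{-cd}$. A uniform unit vector is therefore within $1/4$ of $S/\sqrt D$ with the same probability. The subspace $U$ is uniformly distributed, and its unit sphere has a $1/4$-net of at most $9^{2m}$ points. Thus, except with probability $9^{2m}e^{-cd}\le e^{-cd/2}$, every unit vector of $U$ is within $1/2$ of $S/\sqrt D$. The convex set $\{y\in S:|y|\le3\sqrt D/2\}$ then has support function at least $\sqrt D/2$ on the unit sphere of $U$, and so its projection on $U$ contains the ball of radius $\sqrt D/2$. By scaling, $v$ is the projection of some $y\in S$ with $|y|\le3|v|$. This gives (iii). Adding the failure probabilities, with $\eta\le\eta_0$ small and $\eta d>\sqrt d$ large, proves Eq.~(\ref{good}).

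We next show how to move a good point $x\in V_{k+1}$ into $V_k$. Let $\Delta=a_k-a_{k+1}\le18\ln(1/\eta)/(d-1)$, and let $L=C\ln(1/\eta)$ with $C$ large. Then
\begin{equation}
g(x)\ge-L\sigma\ \text{ for near grains},\qquad\Delta\le L\eta\sqrt d\,\sigma .
\label{depth}
\end{equation}
The second bound follows from Eq.~(\ref{sigma}). If $\sigma=1/d$, the first holds because $x\in V_{k+1}$ implies $g(x)>-\Delta$. Otherwise $\tau/\bar s\le\sigma<1/d$, so that $\tau=\epsilon$ and $g(x)\ge-\epsilon/s\ge-\sigma/c_0$.

Each grain has three sides $t\in\{+,-,0\}$, to which we attach the affine functions
\[
\ell_x^\pm(p)=g^\pm(p),\qquad\ell_x^0(p)=u\cdot(p-r)-a_k .
\]
These obey $\ell^t_x\le g^t$, with equality at $x$. A selection of one side for every grain thus determines a convex subset of $V_k$, its cell, on which all the selected functions are positive. The preferred side of a grain at $x$ is the one attaining $g(x)$, with ties broken by a fixed rule. We say that $y$ clears side $t$ of a grain if
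\[
\ell_x^t\bigl(x+\sigma(y+\xi)\bigr)\ge\sigma\quad\text{for all }\xi\in S_0 .
\]

For a grain which is not near, every side with $g^t(x)\ge g(x)-\sigma$ is cleared by every $y\in S$ with $|y|\le\sqrt d$. For a far grain this is because $\ell_x^t\ge g/2-\sigma\ge3\sigma$, and for $g\ge2$ it is because the displacement is at most $3/\sqrt d$. For a near grain, one face or the rim, or both together, can be cleared if their clearances at $x$ are at least $-R\sigma$, with $R\ge0$. It suffices to prescribe
\begin{equation}
w\cdot y=\pm(R+2),\qquad f\cdot y=6(R+2),
\label{push}
\end{equation}
with the sign of the face, or either sign if no face is involved, since then $u\cdot y\ge R+2$.

Now suppose that $R=L+1$ serves for all near grains but one, and that $R=L(1+\eta\sqrt d)+1$ serves for that one. The values in Eq.~(\ref{push}) form a vector $b$ with $|b|\le CL\sqrt{\eta d}$. By (iii) they are attained by some
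\begin{equation}
y\in S,\qquad|y|\le\eta^{2/5}\sqrt d ,
\label{short}
\end{equation}
and we always take the shortest such $y$. It is essential here that a single grain may demand a displacement of order $\sqrt d$ times that allowed to the others. In particular, Eq.~(\ref{depth}) provides a vector $y_x$ which clears all the preferred sides. We draw $\xi_x$ from $\Gamma$ conditioned on $S_0$, and define the image of $x$ as
\[
X=x+\sigma(y_x+\xi_x)\in V_k .
\]

Let $x$ and $x'$ be good points with $|x-x'|\le\delta=d^{-2}$, joined by a segment in $V_{k+1}$. We claim that their images $X$ and $X'$ are joined by a polygon in $V_k$. Note that $\delta\le\sigma/10$ for large $d$. Let $t$ and $t'$ be the preferred sides of a grain at $x$ and $x'$. By the Lipschitz property, $g^{t'}(x)\ge g(x)-2\delta$. If $t$ and $t'$ are opposite faces, the segment meets the midplane of the grain. It does so outside the level $k+1$ core, and therefore $g^0(x)\ge-\Delta-\delta$.

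Begin with the selection which uses $t$ for the grains near $x$ and $t'$ for all others. Change the near grains from $t$ to $t'$ one at a time, passing through the rim whenever $t$ and $t'$ are opposite faces. This takes at most $2m\le d$ changes. By Eqs.~(\ref{depth})--(\ref{short}), for the $j$th change there is a $y_j$ which clears both the selection before it and the selection after it. Consider the polygon
\[
X,\quad x+\sigma(y_1+\xi_x),\quad x+\sigma(y_2+\xi_x),\ \ldots,\quad X'.
\]
Each of its edges has both ends in one cell, provided that $X'$ lies in the cell at $x$ of the final selection. We know that $\ell_{x'}^{t'}(X')\ge\sigma$ for every grain, and for faces $\ell_x^{t'}=\ell_{x'}^{t'}$. If $t'$ is the rim, then $|x'-r|\ge a_{k+1}\ge1/2$, so that $|X'-r|\le2|x'-r|$. The vectors $u$ at $x$ and $x'$ differ by at most $2\delta/|x'-r|$, and hence $|\ell_x^0(X')-\ell_{x'}^0(X')|\le4\delta<\sigma$. This proves the claim.

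We repeat the vertex preceding $X'$ until the polygon has exactly $d+1$ edges. Each has length less than $1$, and we divide it into $d^2$ equal steps. The new vertices then have the form
\begin{equation}
x+\sigma\left[y+(1-\lambda)\xi_x+\lambda\xi_{x'}\right],\qquad|y|\le2\eta^{2/5}\sqrt d .
\label{vertex}
\end{equation}
Here $\lambda\in[0,1]$ depends only on the index of the vertex, while $y$ is determined by $x$, $x'$, and the grains.

These vertices depend on the grains, so Eq.~(\ref{good}) does not apply to them directly at the next level. The random vectors $\xi$ remove this difficulty. Given the grains, $x$, and $x'$, we draw $\xi_x$ and $\xi_{x'}$ independently, and by Eq.~(\ref{sidak}) their joint law is at most $e^{C\eta d}\,\Gamma\otimes\Gamma$. The bracket in Eq.~(\ref{vertex}) thus has a density at most $e^{C\eta d}$ times that of a Gaussian with mean $y$ and variance $\nu=\lambda^2+(1-\lambda)^2\ge1/2$ per coordinate. For any $\beta>0$, completing the square shows that the latter density is at most
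\[
(1+\beta)^{D/2}\exp\left[|y|^2/(2\nu\beta)\right]
\]
times that of a centered Gaussian of variance $(1+\beta)\nu$. We take $\beta=\eta^{2/5}$. The law of the displacement of a new vertex from $x$ is then at most $e^{C\eta^{2/5}d}\le e^{\eta^{1/3}d}$ times a Gaussian law which does not depend on the grains or on earlier draws.

To assemble a percolating path, place a square lattice of spacing $10$ in a plane of $H$, and divide each bond into steps of length $\delta$. If a bond lies in $V_K$, we apply the construction to all its steps at levels $k=K-1,\ldots,0$ in turn, with a fresh $\xi$ for each vertex at each level. We stop if some vertex is not good. The successive images of a lattice site are shared by all bonds which meet there. We call the bond open if the construction is completed, in which case the final images of its ends are joined in $V_0$.

Consider a vertex with a given index which is to be tested at level $k$. Iterating the bound just obtained, its law given the grains, on the event that it has been constructed, is at most
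\[
\exp\Bigl(d\sum_{j>k}\eta_j^{1/3}\Bigr)\le e^{2\eta_k^{4/3}d}\le e^{\eta_kd/2}
\]
times a probability measure independent of the grains. By Fubini's theorem and Eq.~(\ref{good}), it is constructed and fails the test with probability at most $e^{-\eta_kd/2}\le e^{-\sqrt d/2}$. A bond gives rise to at most $(Cd^3)^{K+1}=e^{O(\ln d\,\ln\ln d)}$ vertices in all. It is therefore open with probability tending to $1$ as $d\to\infty$, uniformly in $\epsilon$ and $\gamma$.

Each level displaces vertices by at most $3/\sqrt d$, so for large $d$ all polygons remain within distance $1$ of their bond. The state of a bond thus depends only on grains centered within distance $4$ of it, and on the draws attached to it and to its ends. Sets of bonds without common sites are consequently independent. Such a bond process has an infinite open cluster once the probability of an open bond exceeds an absolute constant less than $1$~\cite{LSS}. The void then has an unbounded component, and the proof of Eq.~(\ref{main}) is complete.

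For randomly oriented tablets, with $\gamma=0$, Eq.~(\ref{main}) has two regimes:
\begin{equation}
\rho_c\asymp
\begin{cases}
d/v_{\rm B}, & \epsilon\ge d^{-3/2},\\[2pt]
d^{5/2}/\kappa_{d-1}, & \epsilon\le d^{-3/2}.
\end{cases}
\end{equation}
The first contains the linear law for spheres~\cite{CM}, and shows that it persists for tablets much thinner than the distance $1/d$ from a typical point of the equatorial disk to its rim. The second has no counterpart for spheres. Its exponent has a simple heuristic reading. Unbounded planes at the density of the plates would enclose a typical point in a cell of width about $d^{3/2}/\Lambda$, and the transition occurs when this width falls to $1/d$. Using instead the distance $d^{-1/2}$ to the rim along a typical direction would suggest $\Lambda\asymp d^2$, which is too small by a factor of $\sqrt d$. As a point of comparison, the three-dimensional values $\rho_c=0.834$ for spheres and $5.42$ for plates~\cite{PM} correspond to $\psi\approx0.67$ and $1.1$.

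Hemispheres follow by inclusion. A hemisphere lies in a unit ball, and it contains a tablet with $\epsilon=1/(2\sqrt d)$ which has been scaled by $(1-1/d)^{1/2}$ and shifted along its axis. The shift preserves the Poisson law, and the scaling changes the threshold by a bounded factor. Hence $\rho_cv_{\rm B}\asymp d$ for hemispheres at any field strength.

We finally consider alignment. In three dimensions Eq.~(\ref{main}) reads
\begin{equation}
\rho_c\asymp\frac{1}{\epsilon+(1+\gamma)^{-1/2}}.
\end{equation}
For tablets of fixed thickness the field changes $\rho_c$ by a bounded factor, in keeping with the modest increase reported in Ref.~\cite{PM}. That factor, however, is of order $1/\epsilon$ in strong fields. For thin tablets the threshold grows as $\sqrt\gamma$ over the range $1\ll\gamma\ll\epsilon^{-2}$, and for plates it is finite at every $\gamma$ but diverges as $\sqrt\gamma$. In general dimension, the field alters the order of the threshold only when both $\gamma\gg d$ and $\epsilon\ll d^{-3/2}$.

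In conclusion, we have determined the void percolation threshold of tablets up to absolute constant factors, simultaneously in the dimension, the thickness, and the strength of an aligning field. The threshold is set by the grain volume for thick inclusions, and by the angular spread of the faces and the distance to the rim for thin ones, with a crossover at $\epsilon\asymp1/(d\sqrt{d+\gamma})$. Whether $\rho_c\kappa_{d-1}/d^{5/2}$ tends to a limit for randomly oriented plates remains open.

\begin{thebibliography}{99}

\bibitem{Elam} W.~T.~Elam, A.~R.~Kerstein, and J.~J.~Rehr, Phys. Rev. Lett. \textbf{52}, 1516 (1984).

\bibitem{Rintoul} M.~D.~Rintoul, Phys. Rev. E \textbf{62}, 68 (2000).

\bibitem{Yi} Y.~B.~Yi and K.~Esmail, J. Appl. Phys. \textbf{111}, 124903 (2012).

\bibitem{PM} D.~J.~Priour, Jr. and N.~J.~McGuigan, arXiv:1712.10241 (2017).

\bibitem{PM2} D.~J.~Priour, Jr. and N.~J.~McGuigan, Phys. Rev. Lett. \textbf{121}, 225701 (2018).

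\bibitem{Priour} D.~J.~Priour, Jr., arXiv:2606.16169 (2026).

\bibitem{CM} P.~Charbonneau and M.~Michelen, arXiv:2611.07196 (2026).

\bibitem{CCHY} B.~Charbonneau, P.~Charbonneau, Y.~Hu, and Z.~Yang, Phys. Rev. E \textbf{104}, 024137 (2021).

\bibitem{CW} A.~Carbery and J.~Wright, Math. Res. Lett. \textbf{8}, 233 (2001), Theorem 8.

\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K.~Warmuth, J. ACM \textbf{36}, 929 (1989), Appendix A2.

\bibitem{Rath} B.~R\'ath, Electron. Commun. Probab. \textbf{20}, no.~3 (2015).

\bibitem{MR} R.~Meester and R.~Roy, \textit{Continuum Percolation} (Cambridge University Press, Cambridge, 1996), Chap.~4.

\bibitem{Sidak} Z.~\v{S}id\'ak, J. Am. Stat. Assoc. \textbf{62}, 626 (1967).

\bibitem{Giannopoulos} A.~A.~Giannopoulos, Studia Math. \textbf{122}, 225 (1997).

\bibitem{Rothvoss} T.~Rothvoss, arXiv:1404.0339 (2014).

\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek, in \textit{Handbook of the Geometry of Banach Spaces}, Vol.~1 (North-Holland, Amsterdam, 2001), p.~317, Theorem II.13.

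\bibitem{Milman} V.~D.~Milman, Funct. Anal. Appl. \textbf{5}, 288 (1971).

\bibitem{Maurey} B.~Maurey, Geom. Funct. Anal. \textbf{1}, 188 (1991).

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann, and A.~M.~Stacey, Ann. Probab. \textbf{25}, 71 (1997).

\end{thebibliography}
\end{document}
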